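\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}

\title{\bf Mode entanglement and the precision\\ of fermion interferometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For $N$ fermions entering a multimode beam splitter with arbitrary couplings, we determine how the largest quantum Fisher information depends on the entanglement between the input ports. For separable inputs the optimum is found exactly, and never exceeds the shot-noise limit of the device. For entangled inputs, an explicit formula gives the asymptotically exact optimum as a function of the relative entropy of entanglement, at every filling. Unlike for bosons, Heisenberg scaling requires entanglement proportional to $N$, although the negativity of the input can be arbitrarily small.
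\end{abstract}

\section{Introduction}

Identical particles cannot be addressed one by one, but the modes they occupy can. For an interferometer it is therefore natural to ask how much entanglement between the two input ports is needed to reach a given precision. For bosons none is needed. A Fock state with $N/2$ particles in each port is separable, yet its quantum Fisher information is $N(N+2)/2$, far above the shot-noise value $N$ \cite{Holland,BFMbosons}.

The fermion case was studied by Benatti, Floreanini and Marzolino \cite{BFM} (see also the review \cite{Braun}). They characterized the separable $N$-fermion states and considered a beam splitter that couples the $k$-th modes of the two ports with strength $\omega_k$. For a separable Fock input they obtained the Fisher information $\sum_{k=1}^N\omega_k^2$, which exceeds $N$ for growing couplings. Whether other separable inputs do better, and what entanglement adds, was left undecided.

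Later work has addressed related questions. The Fisher information has been bounded in terms of multipartite entanglement, for distinguishable particles \cite{Augusiak,Bogorad} and for fermion modes \cite{Almeida}. Fermion statistics has been shown to reduce the number fluctuations that are relevant to phase estimation in linear interferometers \cite{Robbio}. To our knowledge, no sharp relation between the precision and the entanglement across the ports has been given.

In the following we establish this relation for all couplings and fillings. We prove that $\sum_{k\le N}\omega_k^2$, summed over the $N$ strongest couplings, is the exact optimum over separable states. We then find the asymptotically exact optimum at a prescribed relative entropy of entanglement. For unit couplings and $M$ modes in all, the entanglement needed to reach a Fisher information $F$ is
$$
\frac N2\, f\Big(\frac{\sqrt F}{N}\Big)+\frac{M-N}{2}\, f\Big(\frac{\sqrt F}{M-N}\Big)\ ,\qquad
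f(y)=\sum_{l\ge1}\frac{y^{2l}}{2l(2l-1)}\ ,
$$
up to corrections of order $\log N$. The lower bound comes from a large-deviation inequality obeyed by all separable fermion states. The matching inputs are explicit mixed states, and a parity measurement suffices to read them out.

\section{Entanglement in two-port fermion systems}

We consider $M=2m$ fermion modes, with annihilation operators $a_1,\ldots,a_m$ for the first port and $b_1,\ldots,b_m$ for the second. They contain $N$ particles, $2\le N\le m$.%
\footnote{The local particle-hole exchange $a_k\to a_k^\dagger$, $b_k\to-b_k^\dagger$ leaves (\ref{X}) invariant and reduces $N>m$ to this case. By a singular value decomposition, every operator $\sum_{kl}h_{kl}a_k^\dagger b_l+{\rm h.c.}$ takes the form (\ref{X}) after a change of modes within each port.}
The beam splitter is generated by $J=X/2$, where
\begin{equation}
X=\sum_{k=1}^m\omega_k\big(a_k^\dagger b_k+b_k^\dagger a_k\big)=\sum_{k=1}^m\omega_k\,(n_{k+}-n_{k-})\ ,\qquad
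\omega_1\ge\cdots\ge\omega_m\ge0\ .
\label{X}
\end{equation}
Here $n_{k\pm}$ are the number operators of the modes $c_{k\pm}=(a_k\pm b_k)/\sqrt2$. The number of particles in the first port is $N_a=\sum_k a_k^\dagger a_k$. Its parity $\Pi=(-1)^{N_a}$ anticommutes with $X$. All logarithms are natural.

We take as a definition the characterization of separability obtained in \cite{BFM} (Proposition 1 and Corollary 2 there).

\begin{definition}
An $N$-fermion state is {\bf separable} if it is a mixture of vectors
\begin{equation}
{\cal P}(a_1^\dagger,\ldots,a_m^\dagger)\,{\cal Q}(b_1^\dagger,\ldots,b_m^\dagger)\ket0\ ,
\label{product}
\end{equation}
with $\cal P$, $\cal Q$ homogeneous polynomials whose degrees add up to $N$. The {\bf relative entropy of entanglement} of a state $\rho$ is {\rm\cite{Vedral}}
$$
E_R(\rho)=\min_{\sigma\ {\rm separable}}\Tr\big[\rho(\log\rho-\log\sigma)\big]\ .
$$
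\end{definition}

\noindent
Separable states commute with $N_a$. The function $E_R$ is convex, and $E_R(\rho)\le\log\lambda$ whenever $\rho\le\lambda\sigma$ with $\sigma$ separable. The least such $\lambda$ is one plus the generalized robustness of $\rho$ \cite{Steiner}.

Our results are expressed through a classical optimization over occupation numbers. Set
\begin{equation}
\kappa(u,v)=u\log\frac{2u}{u+v}+v\log\frac{2v}{u+v}\ ,\qquad
K(p,q)=\frac{\kappa(p,q)+\kappa(1-p,1-q)}{2}\ .
\label{K}
\end{equation}
Thus $K$ is the Jensen--Shannon divergence of two Bernoulli distributions, and is jointly convex. The function $\kappa$ is homogeneous of degree one, and
$$
\kappa(u,v)=(u+v)\,f\Big(\frac{u-v}{u+v}\Big)\ ,\qquad
f(y)=\frac{1+y}2\log(1+y)+\frac{1-y}2\log(1-y)\ ,
$$
where $f$ is the function of the Introduction.

\begin{definition}
A {\bf profile} is a point $z=(p_k,q_k)_{k=1}^m$ of $[0,1]^{2m}$. It is {\bf admissible} if $\sum_k(p_k+q_k)=N$. We put
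$$
g(z)=\sum_k\omega_k(p_k-q_k)\ ,\qquad {\cal K}(z)=\sum_kK(p_k,q_k)\ .
$$
With $z$ running over admissible profiles, $0\le g\le\omega_1+\cdots+\omega_N$ and $E\ge0$, let
\begin{equation}
I(g)=\min\{{\cal K}(z):\ g(z)\ge g\}\ ,\qquad G(E)=\max\{g(z):\ {\cal K}(z)\le E\}\ .
\label{IG}
\end{equation}
Finally, $\Phi$ is the concave envelope of $G^2$: $\Phi(E)$ is the supremum of $\sum_it_i\,G(E_i)^2$ over finite probability vectors $(t_i)$ and numbers $E_i\ge0$ with $\sum_it_iE_i\le E$.
\end{definition}

\noindent
The three functions are nondecreasing, and $G(I(g))\ge g$. A joint measurement of $\hat n=(n_{k+},n_{k-})_{k=1}^m$ has an admissible profile as its outcome, and $X=g(\hat n)$.

\section{Structure of weakly entangled fermion states}

We first show that separable states are very unlikely to yield profiles with large $\cal K$. For $z$ in the open cube, put $\nu_k=(p_k+q_k)/2$ and consider the affine function of $z'=(p'_k,q'_k)$
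\begin{multline*}
\ell_z(z')=\frac12\sum_k\Big[p_k'\log\frac{p_k}{\nu_k}+(1-p_k')\log\frac{1-p_k}{1-\nu_k}\\
+q_k'\log\frac{q_k}{\nu_k}+(1-q_k')\log\frac{1-q_k}{1-\nu_k}\Big]\ .
\end{multline*}
It satisfies $\ell_z(z)={\cal K}(z)$. The proof of the next result compares a state with a copy of itself on a beam splitter, a device familiar from the characterization of Gaussian states \cite{Bravyi,Lyu}.

\begin{lemma}
For every separable $\sigma$ and every $z\in(0,1)^{2m}$, one has $\Tr\big[\sigma\, e^{\ell_z(\hat n)}\big]\le1$.
\end{lemma}

\begin{proof}
The operator $W=e^{\ell_z(\hat n)}$ is a product $\prod_kW_k$ over the pairs of modes. Fix one pair and drop its index. Two positive numbers whose squares add up to 2 can be written as $\cos\alpha\pm\sin\alpha$. Hence there are angles $\alpha,\beta$ with
$$
\sqrt{\tfrac{1-q}{1-\nu}}=\cos\alpha+\sin\alpha\ ,\qquad \sqrt{\tfrac{1-p}{1-\nu}}=\cos\alpha-\sin\alpha\ ,
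$$
$$
\sqrt{\tfrac p\nu}=\cos\beta+\sin\beta\ ,\qquad \sqrt{\tfrac q\nu}=\cos\beta-\sin\beta\ .
$$
Put $\vartheta=\alpha+\beta$. Then $W_k$ equals $\cos2\alpha$ on the empty pair, $\cos2\beta$ on the full pair, and $\cos(\alpha-\beta)+\sin\vartheta\,(a^\dagger b+b^\dagger a)$ on the one-particle subspace. Introduce the one-mode operators
$$
O_0(a)=\cos\alpha\ aa^\dagger+\cos\beta\ a^\dagger a\ ,\qquad O_1(a)=\sin\alpha\ aa^\dagger-\sin\beta\ a^\dagger a\ ,
$$
$$
O_2(a)=|\sin\vartheta|^{1/2}\,a^\dagger\ ,\qquad O_3(a)=|\sin\vartheta|^{1/2}\,a\ .
$$
Since $ab^\dagger=-b^\dagger a$, we have
$$
W_k=\sum_{i=0}^3\epsilon_i\,O_i(a)\,O_i(b)^\dagger\ ,\qquad
\epsilon_0=-\epsilon_1=1\ ,\quad \epsilon_2=-\epsilon_3={\rm sgn}(\sin\vartheta)\ .
$$
The same sum without the signs, $U_k=\sum_iO_i(a)O_i(b)^\dagger$, equals 1 on the empty and on the full pair. On the one-particle subspace it equals $\cos\vartheta+|\sin\vartheta|(a^\dagger b-b^\dagger a)$. Therefore $U_k$ is unitary.

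Each product $O_i(a)O_i(b)^\dagger$ is even, so it commutes with all operators of the other pairs. The factors belonging to different pairs can then be nested without producing any sign. For $\mu\in\{0,1,2,3\}^m$, let $O_\mu(a)=O_{\mu_1}(a_1)\cdots O_{\mu_m}(a_m)$, each factor having the angles of its own pair. We obtain
$$
W=\sum_\mu\epsilon_\mu\,O_\mu(a)\,O_\mu(b)^\dagger\ ,\qquad
U=\prod_kU_k=\sum_\mu O_\mu(a)\,O_\mu(b)^\dagger\ ,\qquad |\epsilon_\mu|\le1\ .
$$

Take a vector (\ref{product}), with ${\cal P}\ket0$ and ${\cal Q}\ket0$ normalized. Let $x_\mu$ and $y_\mu$ be the expectations of $O_\mu(a)$ in ${\cal P}(a^\dagger)\ket0$ and in ${\cal Q}(a^\dagger)\ket0$, respectively. The expectation of $O_\mu(a)O_\mu(b)^\dagger$ in (\ref{product}) is $x_\mu\overline{y_\mu}$: it factorizes if $O_\mu$ is even, and both sides vanish if $O_\mu$ is odd. For the same reason, $\sum_\mu|x_\mu|^2$ is the expectation of $U$ in the unit vector ${\cal P}(a^\dagger){\cal P}(b^\dagger)\ket0$ of the Fock space, and so is at most one. The same holds for $\sum_\mu|y_\mu|^2$. The Cauchy--Schwarz inequality gives $\langle W\rangle=\sum_\mu\epsilon_\mu x_\mu\overline{y_\mu}\le1$. Mixtures follow by linearity.
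\end{proof}

The step from exponential moments to probabilities parallels the classical Sanov bound for convex sets \cite{Csiszar}.

\begin{proposition}
In a separable state, the outcome of $\hat n$ lies in a given compact convex set $\cal C$ of profiles with probability at most $\exp(-\min_{\cal C}{\cal K})$. In particular,
\begin{equation}
{\rm Prob}\big(|X|\ge g\big)\le2\,e^{-I(g)}\ .
\label{tail}
\end{equation}
\end{proposition}

\begin{proof}
Fix the state $\sigma$, and let $\cal L$ be the set of affine functions $\ell$ with $\Tr[\sigma e^{\ell(\hat n)}]\le1$. This set is convex. By Markov's inequality, the probability in question is at most $\exp(-\min_{\cal C}\ell)$ for each $\ell\in\cal L$. The minimax theorem \cite{Sion} gives
$$
\sup_{\ell\in\cal L}\ \min_{z'\in\cal C}\ \ell(z')=\min_{z'\in\cal C}\ \sup_{\ell\in\cal L}\ \ell(z')\ .
$$
By {\sl Lemma 1}, $\cal L$ contains every $\ell_z$. When $z$ tends to $z'$ along the segment from the centre of the cube, $\ell_z(z')\to{\cal K}(z')$. The right-hand side is thus at least $\min_{\cal C}{\cal K}$. For (\ref{tail}), apply this to the admissible profiles with $g(z)\ge g$ and to their images under the exchange $p\leftrightarrow q$, which preserves $\cal K$.
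\end{proof}

The distribution of the single observable $X$ now gives a lower bound on the entanglement of any state.

\begin{corollary}
Let $\rho$ be an $N$-fermion state, $E=E_R(\rho)$ and $y=\Tr[\rho\, I(|X|)]$. Then
\begin{equation}
E\ge y-\log(1+y)-\log(2e)\ ,\qquad y\le E+\log(1+E)+4\ .
\label{criterion}
\end{equation}
\end{corollary}

\begin{proof}
Put $Y=I(|X|)$ and let $\sigma$ be separable. Applying (\ref{tail}) to the smallest eigenvalue $g$ of $|X|$ with $I(g)\ge t$, if there is one, gives ${\rm Prob}_\sigma(Y\ge t)\le2e^{-t}$. Hence, for $0\le\lambda<1$,
$$
\Tr\big[\sigma e^{\lambda Y}\big]\le1+2\lambda\int_0^\infty e^{-(1-\lambda)t}\,dt\le\frac2{1-\lambda}\ .
$$
Relative entropy does not increase when $Y$ is measured. The classical Gibbs variational inequality then yields $E\ge\lambda y-\log\frac{2}{1-\lambda}$. The choice $\lambda=y/(1+y)$ proves the first inequality.

The function $u-\log(1+u)$ is increasing. At $u=E+\log(1+E)+4$ one has $1+u\le5(1+E)$, so its value there is at least $E+4-\log5>E+\log(2e)$. This proves the second inequality.
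\end{proof}

We next show that this bound is essentially attained. The construction combines the pairing states of Yang \cite{Yang} with the method of averaging over local symmetries \cite{Vollbrecht}.

On any group of $m'$ pairs of modes, the operators
$$
S_x=\tfrac12\sum_k(a_k^\dagger b_k+b_k^\dagger a_k)\ ,\quad
S_y=\tfrac1{2i}\sum_k(a_k^\dagger b_k-b_k^\dagger a_k)\ ,\quad
S_z=\tfrac12\sum_k(a_k^\dagger a_k-b_k^\dagger b_k)
$$
form a spin. It commutes with the local action of $U(m')$ that transforms the modes of both ports by the same matrix. We shall use skew Howe duality \cite{Howe}: at fixed particle number, the Hilbert space is $\bigoplus_jV_j\otimes\mathbb C^{2j+1}$, where $j$ is the total spin and the $V_j$ are inequivalent irreducible representations of $U(m')$.

\begin{lemma}
Let $L\ge1$ and $L\ge r\ge s\ge0$ be integers. For $N'=2(r+s)+1$ fermions in $2L+1$ pairs of modes, there exist a $U(2L+1)$-invariant state $\varrho$, a separable state $\sigma$ and an integer $x\ge2(r-s)+1$ such that
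\begin{equation}
2S_x\,\varrho=x\,\varrho\ ,\qquad \varrho\le15\,N'^{\,5}\,e^{2L\,K(r/L,\,s/L)}\ \sigma\ .
\label{polarized}
\end{equation}
\end{lemma}

\begin{proof}
Put $n=r+s$. On the first $2L$ pairs consider the unit vector
$$
\ket\chi\propto\Big(\sum_{l=1}^L\big(a^\dagger_{2l-1}a^\dagger_{2l}+b^\dagger_{2l-1}b^\dagger_{2l}\big)\Big)^n\ket0\ .
$$
The sum is invariant when all the pairs $(a_k,b_k)$ undergo the same real orthogonal transformation. Hence $S_y\ket\chi=0$, and $\ket\chi$ has the same form in the modes $c_{k\pm}$. It is therefore an equal-weight superposition of the ways of filling $n$ of the $2L$ couples $(c_{2l-1,\pm},c_{2l,\pm})$. In particular, $S_x$ takes the value $r-s$ with probability
$$
w=\binom Lr\binom Ls\Big/\binom{2L}n\ .
$$
The numbers $A(k)=k!\,e^k/k^k$ increase with $k$, with $A(0)=1$ and $A(k)\le e\sqrt k$ for $k\ge1$. With $h$ the binary entropy, this gives $e^{Lh(k/L)}/A(k)\le\binom Lk\le e^{Lh(k/L)}$. Since $K(p,q)=h(\frac{p+q}2)-\frac12h(p)-\frac12h(q)$, we find
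\begin{equation}
1/w\le e^2\,(n+1)\,e^{2L\,K(r/L,\,s/L)}\ .
\label{w}
\end{equation}

The total spin of $\ket\chi$ is an integer between $0$ and $n$, and is at least $|S_x|$. Some value $j\ge r-s$ therefore has probability at least $w/(n+1)$. In that sector the spin is in the state with $S_y=0$, in which the expectation of $e^{i\varphi S_z}$ is the Legendre polynomial
$$
P_j(\cos\varphi)=4^{-j}\sum_{l=0}^j\binom{2l}l\binom{2j-2l}{j-l}\,e^{i(j-2l)\varphi}\ .
$$
As $\binom{2l}l\ge4^l/(2l+1)$, each of the values $S_z=j,j-2,\ldots,-j$ has conditional probability at least $(j+1)^{-2}$.

The components of $\ket\chi$ with definite $N_a$ are of the form (\ref{product}). Dephase $\ket\chi$ in $N_a$, which does not affect the probabilities of total spin and $S_z$. Then add one particle to the last pair, in either port with probability $1/2$. The resulting state $\sigma_1$ is separable and commutes with $S_z$.

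Let $\Lambda_{j'\mu}$ project on total spin $j'$ and $S_z=\mu$, for all $2L+1$ pairs together. If $j'=j+\frac12$ and $|\mu|\le j'$, one of the numbers $\mu\pm\frac12$ belongs to $\{j,j-2,\ldots,-j\}$. The corresponding squared Clebsch--Gordan coefficient is at least $1/(2j+1)$. Therefore
\begin{equation}
\Tr\big[\sigma_1\Lambda_{j+\frac12,\mu}\big]\ge\frac{w}{2(n+1)(j+1)^2(2j+1)}\ge\frac w{2N'^{\,4}}\qquad\text{for all }\mu\ .
\label{weights}
\end{equation}

Let $\sigma$ be the average of $\sigma_1$ over $U(2L+1)$. It is separable, and Schur's lemma gives
$$
\sigma=\sum_{j',\mu}\Tr[\sigma_1\Lambda_{j'\mu}]\ \frac{\Lambda_{j'\mu}}{\dim V_{j'}}\ .
$$
Take for $\varrho$ the normalized projector on the subspace where both the total spin and $S_x$ equal $j+\frac12$, so that $x=2j+1$. Then $\varrho\le\sum_\mu\Lambda_{j+\frac12,\mu}/\dim V_{j+\frac12}$. The claim follows from (\ref{w}), (\ref{weights}) and $2e^2<15$.
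\end{proof}

Arbitrary couplings are treated by grouping modes of nearly equal strength. From now on, $C$ denotes a universal constant.

\begin{proposition}
For every $E\ge0$ and $0<\varepsilon<1$, there exist an $N$-fermion state $\rho$ with $\Pi\rho=\rho$ and a separable state $\sigma$ such that
\begin{equation}
\rho\le e^{E+C\varepsilon^{-1}\log^2N}\,\sigma\ ,\qquad
\sqrt{\Tr[\rho X^2]}\ge(1-\varepsilon)\,G(E)-9\,\omega_1/\varepsilon\ .
\label{achieve}
\end{equation}
If all $\omega_k=1$, the exponent can be replaced by $E+C\log N$, and the right-hand side of the second inequality by $G(E)-8$.
\end{proposition}

\begin{proof}
Choose a profile attaining $G(E)$. We may assume $p_k\ge q_k$, since exchanging them preserves $\cal K$. For $i=1,\ldots,B=\lceil\varepsilon^{-1}\log N\rceil$, let the $i$-th group consist of the $m_i$ pairs with $(1-\varepsilon)^i\omega_1<\omega_k\le(1-\varepsilon)^{i-1}\omega_1$. Let $P_i$ and $Q_i$ be the sums of $p_k$ and $q_k$ over it. The pairs in no group have $\omega_k\le\omega_1/N$, so that
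\begin{equation}
G(E)\le\omega_1+\sum_i(1-\varepsilon)^{i-1}\omega_1\,(P_i-Q_i)\ .
\label{groups}
\end{equation}
By convexity, the costs $m_iK(P_i/m_i,Q_i/m_i)$ of the nonempty groups add up to at most $E$.

Call a group active if $P_i-Q_i\ge8$. For such a group, dropping the index on $P$ and $Q$, choose $L$ with $d=m_i-(2L+1)\in\{2,3\}$, and put
$$
r=\min\{L,\lfloor(P-1)/2\rfloor\}\ ,\qquad s=\lfloor Q/2\rfloor\ .
$$
Then $0\le P-1-2r\le d$ and $0\le Q-2s<2$, whence $r\ge s$. On $2L+1$ of the pairs of the group we place the state $\varrho_i$ of {\sl Lemma 2}. It has $x_i\ge P-Q-3$, and its particle number lies between $P+Q-2d$ and $P+Q$.

Let us compare the exponent in (\ref{polarized}) with the cost of the group. The cost is $\frac12[\kappa(P,Q)+\kappa(m_i-P,m_i-Q)]$, and the exponent is $\frac12[\kappa(2r,2s)+\kappa(2L-2r,2L-2s)]$. Each of the four arguments has decreased by at most 4. Change them one at a time. The two arguments of each $\kappa$ then differ by at most $N+4$ throughout, so
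$$
-\partial_u\kappa(u,v)=\log\Big(1+\frac{v-u}{2u}\Big)\le\log\Big(1+\frac{N+4}u\Big)\ .
$$
Each change raises $\kappa$ by at most $\int_0^4\log(1+\frac{N+4}{u})\,du=O(\log N)$. Thus the exponent exceeds the cost by $O(\log N)$ at most.

The number of particles not yet placed is nonnegative and at most twice the number of unused pairs. Put them in a Fock state of the unused modes $a_k$, $b_k$. Let $\varrho$ be the product of this state with all the $\varrho_i$. Multiplying the inequalities (\ref{polarized}) gives $\varrho\le e^{E+O(B\log N)}\sigma$, with $\sigma$ separable.

By invariance, $\langle n_{k+}-n_{k-}\rangle=x_i/(2L+1)$ on each pair carrying $\varrho_i$. On the unused pairs this expectation vanishes. The inactive groups contribute negative terms to the sum below, so by (\ref{groups})
$$
\Tr[\varrho X]\ge\sum_i(1-\varepsilon)^i\omega_1\,(P_i-Q_i-8)\ge(1-\varepsilon)\,G(E)-9\,\omega_1/\varepsilon\ .
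$$

If no group is active, the last member is not positive, and any Fock state with $N_a=0$ proves the claim. Otherwise, let $Z$ be the operator $2S_x$ of one of the $\varrho_i$. It commutes with $X$ and anticommutes with $\Pi$, and $Z\varrho=\varrho Z=x_i\varrho$ with $x_i>0$. It follows that $\Tr[\varrho\Pi]=\Tr[\varrho\Pi X^2]=0$. Therefore
$$
\rho=\tfrac12(1+\Pi)\,\varrho\,(1+\Pi)
$$
is a state with $\Pi\rho=\rho$ and $\Tr[\rho X^2]=\Tr[\varrho X^2]\ge(\Tr[\varrho X])^2$. Since $\sigma$ commutes with $\Pi$, also $\rho\le2e^{E+O(B\log N)}\sigma$.

For unit couplings, use a single group made of all the pairs. Then $P-Q=G(E)$. Either this is smaller than 8, or $\Tr[\varrho X]\ge G(E)-3$.
\end{proof}

\section{Optimal precision in quantum metrology}

The apparatus sends the input $\rho$ to $e^{i\theta J}\rho\,e^{-i\theta J}$. The error per run in an unbiased estimate of $\theta$ obeys $\delta\theta\ge F[\rho,J]^{-1/2}$, where the quantum Fisher information is \cite{Caves}
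$$
F[\rho,J]=2\sum_{r_i+r_j>0}\frac{(r_i-r_j)^2}{r_i+r_j}\,\big|\bra iJ\ket j\big|^2\ ,\qquad \rho=\sum_ir_i\ket i\bra i\ .
$$
The fraction is at most $r_i+r_j$, with equality if one of the eigenvalues vanishes. If $\Pi\rho=\rho$, then $J$ maps the support of $\rho$ into its kernel. Hence
\begin{equation}
F[\rho,J]\le\Tr[\rho X^2]\ ,\qquad\text{with equality if }\ \Pi\rho=\rho\ .
\label{FX}
\end{equation}
In the latter case, the output expectation of $\Pi$ is $\Tr[\rho\cos\theta X]$. The classical Fisher information of a measurement of $\Pi$ then tends to $F[\rho,J]$ as $\theta\to0$, as in the parity scheme of \cite{Bollinger}.

We begin with separable inputs. The partial transposition $\Gamma$ is taken on the second port, in the Fock basis with the $a_k^\dagger$ written to the left of the $b_k^\dagger$.

\begin{proposition}
The maximum of $F[\rho,J]$ over separable states is
\begin{equation}
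F_{\rm sep}=\sum_{k=1}^N\omega_k^2\ .
\label{Fsep}
\end{equation}
Moreover, every state with $\rho^\Gamma\ge0$ satisfies $F[\rho,J]\le N\omega_1^2$.
\end{proposition}

\begin{proof}
The part of $X^2$ that commutes with $N_a$ is
\begin{equation}
\sum_k\omega_k^2\big(a_k^\dagger a_k+b_k^\dagger b_k\big)-2\sum_{k,l}\omega_k\omega_l\ a_k^\dagger a_l\ b_l^\dagger b_k\ .
\label{X2}
\end{equation}
For a vector (\ref{product}), set $\gamma_{kl}=\langle a_l^\dagger a_k\rangle$, $\gamma'_{kl}=\langle b_l^\dagger b_k\rangle$ and $\omega={\rm diag}(\omega_k)$. Then
$$
\langle X^2\rangle=\Tr\big[\gamma\,\omega(1-\gamma')\omega\big]+\Tr\big[\gamma'\omega(1-\gamma)\omega\big]\ .
$$
This is affine in each of $\gamma$, $\gamma'$. These matrices lie between 0 and 1 and have fixed integer traces, so the maximum is attained at projectors. In that case $R=\gamma\oplus\gamma'$ is a projector of rank $N$, and
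$$
\langle X^2\rangle=\|(1-R)HR\|_2^2\ ,\qquad H=\begin{pmatrix}0&\omega\\ \omega&0\end{pmatrix}\ .
$$

The rest is a standard majorization argument (compare \cite{Fiderer}). Let $s_1\ge\cdots\ge s_N$ be the singular values of $(1-R)HR$, with singular vectors $u_i\in{\rm ran}\,R$ and $v_i\in\ker R$. The vectors $(u_i\pm v_i)/\sqrt2$ are orthonormal, and the expectations of $H$ in the two members of the $i$-th couple differ by $2s_i$. The eigenvalues of $H$ are $\pm\omega_k$, so Ky Fan's maximum principle gives $\sum_{i\le l}s_i\le\sum_{i\le l}\omega_i$ for all $l\le N$. This weak majorization implies $\sum_is_i^2\le\sum_{i\le N}\omega_i^2$ \cite{Bhatia}. By (\ref{FX}), all separable states have $F\le F_{\rm sep}$. The Fock state $a_1^\dagger\cdots a_N^\dagger\ket0$ attains this value.

Now let $\rho^\Gamma\ge0$. A matrix element of $\rho$ between different values of $N_a$ would be moved by $\Gamma$ into a row with total particle number different from $N$, whose diagonal entry vanishes. Hence $\rho$ commutes with $N_a$, as noted in \cite{BFM}. Let $A_k$ and $B_k$ be the real matrices representing the annihilation operators on the Fock spaces of the two ports. The partial transpose of the double sum in (\ref{X2}) is $T^\dagger T$, with $T=\sum_l\omega_lA_l\otimes B_l$. That sum therefore has nonnegative expectation in $\rho$, and $\Tr[\rho X^2]\le N\omega_1^2$.
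\end{proof}

\noindent
{\bf Remark 1:} The Fock input of \cite{BFM} is thus optimal among separable states, provided it occupies the $N$ strongest modes. Its Fisher information exceeds $N$ only because some couplings exceed one. The shot-noise limit depends on the normalization of the generator \cite{Hyllus}. For this device it is $N\omega_1^2$, the best value for $N$ distinguishable particles in a product state. Neither separable fermion states nor states with positive partial transpose can surpass it.\hfill$\Box$

\medskip
We come to the main result. Let $F_{\max}(E)$ be the supremum of $F[\rho,J]$ over all $N$-fermion states with $E_R(\rho)\le E$.

\begin{proposition}
For all couplings, all $2\le N\le m$, $E\ge0$ and $0<\varepsilon<1$,
\begin{align}
F_{\max}(E)&\le\Phi\big(E+\log(1+E)+4\big)\ ,\label{upper}\\
\sqrt{F_{\max}\big(E+C\varepsilon^{-1}\log^2N\big)}&\ge(1-\varepsilon)\sqrt{\Phi(E)}-9\,\omega_1/\varepsilon\ .\label{lower}
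\end{align}
In particular, $F_{\max}(E)/\Phi(E)\to1$ along any sequence of systems and of values of $E$ for which $E/\log^2N\to\infty$ and $\Phi(E)/\omega_1^2\to\infty$.
\end{proposition}

\begin{proof}
Every eigenvalue $x$ of $X$ satisfies $x^2\le G(I(|x|))^2$. Averaging in the state $\rho$ and using the definition of $\Phi$ gives
$$
\Tr[\rho X^2]\le\Phi\big(\Tr[\rho\,I(|X|)]\big)\ .
$$
Together with (\ref{FX}) and {\sl Corollary 1}, this proves (\ref{upper}).

Next take $(t_i,E_i)$ with $\sum_it_iE_i\le E$, and let $\rho_i$ be the state of {\sl Proposition 2} for $E_i$. By convexity, $\rho=\sum_it_i\rho_i$ has $E_R(\rho)\le E+C\varepsilon^{-1}\log^2N$. Since $\Pi\rho=\rho$, its Fisher information is $\sum_it_i\Tr[\rho_iX^2]$. By (\ref{achieve}) and the triangle inequality,
$$
\sqrt{F[\rho,J]}\ge(1-\varepsilon)\Big(\sum_it_i\,G(E_i)^2\Big)^{1/2}-9\,\omega_1/\varepsilon\ .
$$
Taking the supremum over $(t_i,E_i)$ gives (\ref{lower}).

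Finally, $\Phi$ is nonnegative, nondecreasing and concave, so a relative change $o(1)$ of its argument changes it by a factor $1+o(1)$. Letting $\varepsilon\to0$ slowly enough in (\ref{lower}) proves the last statement.
\end{proof}

A simple consequence holds for all couplings. Put $\tau_k=p_k+q_k$. From $f(y)\ge y^2/2$ one gets $K(p_k,q_k)\ge(p_k-q_k)^2/[2\tau_k(2-\tau_k)]$. The weights $\tau_k(2-\tau_k)$ are at most one and add up to at most $2N$. By the Cauchy--Schwarz inequality,
$$
g(z)^2\le2\,{\cal K}(z)\sum_k\omega_k^2\,\tau_k(2-\tau_k)\le4\,{\cal K}(z)\,F_{\rm sep}\ .
$$
Thus $\Phi(E)\le4EF_{\rm sep}$, and every state with $E_R(\rho)=E$ satisfies
\begin{equation}
F[\rho,J]\le4\,\big(E+\log(1+E)+4\big)\,F_{\rm sep}\ .
\label{linear}
\end{equation}
The gain over the separable optimum is at most linear in the entanglement.

For equal couplings the optimization can be done in closed form, and the errors are smaller.

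\begin{corollary}
Let all $\omega_k=1$ and $0\le g\le N$. Then
\begin{equation}
I(g)=\frac N2\,f\Big(\frac gN\Big)+\frac{M-N}2\,f\Big(\frac g{M-N}\Big)\ .
\label{closed}
\end{equation}
Every state with $F[\rho,J]\ge g^2$ has $E_R(\rho)\ge I(g)-\log\big(2e(N+1)\big)$. Some state with $\sqrt{F[\rho,J]}\ge g-8$ has $E_R(\rho)\le I(g)+C\log N$. Furthermore, if $E\to\infty$ and $E/N\to0$, then
\begin{equation}
F_{\max}(E)=\big(1+o(1)\big)\ 4N\Big(1-\frac NM\Big)E\ .
\label{slope}
\end{equation}
\end{corollary}

\begin{proof}
By convexity the minimum in (\ref{IG}) is attained at a constant profile. As $f$ increases on $[0,1]$, this profile is $p_k=(N+g)/M$, $q_k=(N-g)/M$, which gives (\ref{closed}). The power series of $f$ has positive coefficients. Hence $I$ is a convex function of $g^2$, and $\Phi=G^2$. Also $f(y)\le y^2\log2$, so $I\le N\log2$.

If $F[\rho,J]\ge g^2$, then (\ref{FX}) and Jensen's inequality give $I(g)\le\Tr[\rho\,I(|X|)]\le N$. The first inequality in (\ref{criterion}) yields the stated lower bound. The existence statement is {\sl Proposition 2} with $E=I(g)$.

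For $g=o(N)$, (\ref{closed}) reads $I(g)=(1+o(1))\,g^2M/[4N(M-N)]$. The upper bound in (\ref{slope}) then follows from (\ref{upper}). For $E\ge\sqrt N$, the lower bound follows from {\sl Proposition 2}. For smaller $E$, mix the state obtained for $\sqrt N$, with weight $E/\sqrt N$, with a Fock state having $N_a=0$, and use (\ref{FX}).
\end{proof}

\noindent
{\bf Remark 2:} {\sl i)} By (\ref{closed}), any fixed fraction of the Heisenberg limit $F=N^2$ requires entanglement proportional to $N$. For example, matching the separable boson value $N(N+2)/2$ requires more than $0.13\,N-O(\log N)$. As $g\to N$, the leading cost is $N\log2$ at half filling, $N=m$, and only $\frac N2\log2$ in a dilute gas, $m\gg N$.

\noindent
{\sl ii)} {\sl Proposition 2} provides an operator inequality. The two bounds on $E_R$ in {\sl Corollary 2} therefore also hold for the logarithm of one plus the generalized robustness.

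\noindent
{\sl iii)} At half filling, arbitrary couplings can be treated explicitly. The map $(p,q)\to(1-q,1-p)$ preserves admissibility, $g$ and $\cal K$. By convexity one may then take $p_k+q_k=1$, and a Lagrange multiplier $\beta>0$ gives
$$
G=\sum_k\omega_k\tanh\beta\omega_k\ ,\qquad E=\sum_kf(\tanh\beta\omega_k)\ .
$$
Here $d(G^2)/dE=2G/\beta$ decreases with $\beta$, so again $\Phi=G^2$. For the couplings $1^p,2^p,\ldots,N^p$ of \cite{BFM}, with $p\ge0$, {\sl Proposition 4} gives the optimal curve
$$
\frac{F_{\max}}{N^{2p+2}}\to\Big(\int_0^1u^p\tanh(\beta u^p)\,du\Big)^2\qquad\text{when}\qquad
\frac EN\to\int_0^1f\big(\tanh(\beta u^p)\big)\,du\ .
$$
This is larger by a factor of order $N$ than $F_{\rm sep}\sim N^{2p+1}/(2p+1)$.\hfill$\Box$

\medskip
In \cite{BFM}, entanglement is also quantified by the negativity ${\cal N}(\rho)=\frac12(\|\rho^\Gamma\|_1-1)$ \cite{Vidal}. By {\sl Proposition 3}, it must be positive for any input that beats shot noise. Nevertheless, no positive lower bound on it holds uniformly in the number of modes. The mechanism is that of the antisymmetric state of \cite{Christandl}, which is hard to create although little can be distilled from it.

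\begin{proposition}
Let all $\omega_k=1$. There is a state with $F[\rho,J]=N^2$ and
$$
{\cal N}(\rho)\le\big(1+(N/m)^{1/4}\big)^N-1\ .
$$
In particular, its negativity tends to zero as $m\to\infty$ at fixed $N$.
\end{proposition}

\begin{proof}
Let $\varrho$ be the normalized projector on $X=N$, and put $\rho=\frac12(1+\Pi)\varrho(1+\Pi)$. As in {\sl Proposition 2}, $\rho$ is a state with $\Pi\rho=\rho$ and $\Tr[\rho X^2]=N^2$, so $F[\rho,J]=N^2$.

Label Fock states by the sets of occupied modes in the two ports. The state $\varrho$ is the uniform mixture, over sets $S$ of $N$ indices, of the vectors $\prod_{k\in S}c_{k+}^\dagger\ket0=2^{-N/2}\sum_{T\subseteq S}\pm\ket{T;S\setminus T}$. Therefore
$$
\varrho^\Gamma=2^{-N}\binom mN^{-1}\sum\pm\,\ket{T_0\cup U;\,T_1\cup U}\bra{T_0\cup V;\,T_1\cup V}\ ,
$$
the sum running over disjoint sets $T_0,T_1,U,V$ of total size $N$.

Fix $T_0$, $T_1$ and the sizes $u=|U|$, $v=|V|$, and suppose $u\le v$; the opposite case is symmetric. The corresponding terms form a matrix with $D=\binom{m-N+u+v}u\binom{m-N+v}v$ entries equal to $\pm1$, all others being zero. Its rank is at most $\binom{m-N+u+v}u$. Its trace norm is thus at most
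$$
\sqrt{D\cdot{\rm rank}}\le D\,\binom{m-N+v}v^{-1/2}\le D\,(N/m)^{v/2}\le D\,(N/m)^{(u+v)/4}\ .
$$
The sum of $D$ over $T_0$ and $T_1$ is $\binom mN\,2^{t}N!/(u!\,v!\,t!)$, with $t=N-u-v$. By the multinomial theorem, the terms of $\varrho^\Gamma$ with $u+v>0$ have total trace norm at most $(1+(N/m)^{1/4})^N-1$.

Passing from $\varrho^\Gamma$ to $\rho^\Gamma=\frac12(1+\Pi)\varrho^\Gamma(1+\Pi)$ at most doubles this contribution. The terms with $u=v=0$ form the diagonal of $\rho^\Gamma$, which is nonnegative and has trace one. The bound follows.
\end{proof}

\section{Outlook}

For a fermion beam splitter, the best precision is controlled by the entanglement between the input ports. The Fisher information found in \cite{BFM} is the exact value at zero entanglement, and the function $\Phi$ describes how the optimum grows from there up to the Heisenberg limit. The contrast with bosons comes from {\sl Lemma 1}, which prevents any separable fermion state from developing large fluctuations of the hopping operator, however strongly correlated each port may be.

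We have not determined the optimal trade-off for the entanglement of formation $E_F$. Since $E_F\ge E_R$, all our upper bounds on $F$ apply to it. In the other direction, take unit couplings and the vector $\frac1{\sqrt2}(\prod_{k\le N}c^\dagger_{k+}\pm\prod_{k\le N}c^\dagger_{k-})\ket0$, with the sign that makes $N_a$ even. It has $F=N^2$ and entanglement entropy $(N-1)\log2$. Mixing it with a Fock state having $N_a=0$ gives $F\ge N+NE/\log2$ at $E_F\le E$, for $E\le(N-1)\log2$. The linear growth in (\ref{slope}) therefore persists for $E_F$, with a coefficient of $NE$ between $1/\log2$ and $4(1-N/M)$. Its exact value remains open, as do the effects of particle loss and the efficient preparation of the optimal states.

\end{document}
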